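\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\cl}{{\rm cl}}
\newcommand{\Mq}{\mathcal{M}_q}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[Chordal Matroids without Representability]{Chordal Matroids without Representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{05B35, 05C75}

\begin{abstract}
Douthitt and Oxley found the $GF(q)$-representable forbidden induced minors for the matroids that are assembled from projective geometries over $GF(q)$ by generalized parallel connections. We remove the representability hypothesis, and we allow all finite projective geometries and all complete graphs as pieces. The resulting class has exactly five forbidden induced minors of rank exceeding three, and it coincides with the class of supersolvable saturated matroids. We also settle the conjecture of Douthitt and Oxley that generalized parallel connections build every binary chordal matroid from round ones: it holds up to rank six and fails in every larger rank. A corrected form of the conjecture is proved for all line-closed matroids, representable or not.
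\end{abstract}

\maketitle

\section{Introduction}

We use \cite{oxley} as our reference for matroid terminology. Matroids here are finite and simple, so contractions are always simplified, and we identify the flats of $M/F$ with the flats of $M$ that contain $F$. An \textit{induced minor} of $M$ is a matroid of the form $(M|F')/F$ for flats $F\subseteq F'$. A \textit{forbidden induced minor} for a class is a matroid outside the class whose proper induced minors all lie in the class. Our starting point is Dirac's description \cite{dirac} of the \textit{chordal} graphs, those whose induced cycles are all triangles.

\begin{theorem}\label{dirac}
The chordal graphs are precisely the graphs that result from complete graphs by repeatedly gluing along cliques.
\end{theorem}

Suppose matroids $M_1$ and $M_2$, with ground sets $E_1$ and $E_2$, agree on $T=E_1\cap E_2$. Put
\[
\Lat(M_1,M_2)=\{X\subseteq E_1\cup E_2: X\cap E_i \text{ is a flat of } M_i \text{ for } i=1,2\}.
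\]
When $T$ is a modular flat of $M_1$, this is the set of flats of a matroid $P_T(M_1,M_2)$, Brylawski's \textit{generalized parallel connection} \cite{brylawski}. Douthitt and Oxley \cite{do1} studied the smallest class $\Mq$ that contains the projective geometries over $GF(q)$ and is closed under generalized parallel connections across such geometries. Its members are $GF(q)$-representable. They showed that it is closed under induced minors, and their main result is the following.

\begin{theorem}\label{old}
A binary matroid is in $\mathcal{M}_2$ if and only if it has neither $U_{3,4}$ nor $M(K_4)$ as an induced minor. For $q>2$, a $GF(q)$-representable matroid is in $\Mq$ if and only if it has none of $U_{2,3},\dots,U_{2,q}$ and $U_{3,q+2}$ as an induced minor.
\end{theorem}

This theorem assumes a representation over a fixed field and, as it excludes $M(K_4)$, it does not contain Theorem~\ref{dirac}. We remove both limitations. A line is \textit{long} if it has at least three points. By a \textit{projective geometry}, we mean a matroid in which all lines are long and every two coplanar lines meet. By the Veblen--Young theorem, these matroids are $U_{0,0}$, $U_{1,1}$, the long lines, the finite projective planes, and the matroids $PG(r-1,q)$ with $r\geq 4$. Call a matroid \textit{complete} if it is a projective geometry or is isomorphic to some $M(K_n)$. Let $\K$ be the smallest class that contains the complete matroids and is closed under those generalized parallel connections $P_T(M_1,M_2)$ in which $T$ is a complete flat of both $M_1$ and $M_2$.

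A matroid is \textit{round} if its ground set is not the union of two proper flats. It is \textit{saturated} \cite{mayhew} if each of its round flats is modular, and \textit{supersolvable} \cite{stanley} if some maximal chain of flats consists of modular flats. Call a rank-$3$ matroid \textit{basic} if it is a projective plane, is $M(K_4)$, or is the union of two lines with a common point. Let $Q_k$ be obtained from $PG(3,2)$ by deleting a $k$-element independent set, and let
\[
\Ex=\{M^*(K_{3,3}),Q_1,Q_2,Q_3,Q_4\}.
\]
Our first main result holds for arbitrary matroids.

\begin{theorem}\label{main}
The following are equivalent for a matroid $M$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $M\in\K$.
\item $M$ is supersolvable and saturated.
\item Every rank-$3$ induced minor of $M$ is basic, and no member of $\Ex$ is an induced minor of $M$.
\end{enumerate}
The forbidden induced minors for $\K$ are the non-basic rank-$3$ matroids and the five members of $\Ex$.
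\end{theorem}

For graphic matroids, this gives the cycle-matroid form of Theorem~\ref{dirac}. It also gives the full list of forbidden induced minors for $\Mq$, of which Theorem~\ref{old} is the $GF(q)$-representable part.

\begin{corollary}\label{allq}
For each prime power $q$, the forbidden induced minors for $\Mq$ among all matroids are the lines $U_{2,k}$ with $k\geq 3$ and $k\neq q+1$, the matroid $U_{3,q+2}$, the projective planes of order $q$ other than $PG(2,q)$, and, when $q=2$, the matroid $M(K_4)$.
\end{corollary}

One can also ask what becomes of the binary case of Theorem~\ref{old} when only $U_{3,4}$ is excluded. A \textit{chord} of a circuit $C$ is an element $f\notin C$ for which $C$ has a partition $(C',C'')$ such that $C'\cup f$ and $C''\cup f$ are circuits. Cordovil, Forge, and Klein \cite{cordovil} call a matroid \textit{chordal} if all of its circuits other than triangles have chords. The binary chordal matroids are exactly the binary matroids with no $U_{3,4}$ induced minor \cite{do2}. The next statement appeared as a theorem in the published version of \cite{do2}. After Le and Lowen found an error in the proof, it was posed as Conjecture~2.5 of the corrected version.

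\begin{conjecture}\label{conj}
Every binary chordal matroid can be built from round binary chordal matroids by generalized parallel connections, each taken across a set that is a modular flat in at least one of the two matroids being joined.
\end{conjecture}

Our second main result determines the ranks in which this is true.

\begin{theorem}\label{seven}
Conjecture~\ref{conj} holds for matroids of rank at most six. For every $r\geq 7$, it has a counterexample of rank $r$ with $5\cdot 2^{r-4}-1$ elements.
\end{theorem}

It is the modularity requirement that fails. Suppose $T$ is a flat of both $M_1$ and $M_2$, possibly modular in neither. If $\Lat(M_1,M_2)$ is the set of flats of a matroid, we call that matroid the \textit{connection} of $M_1$ and $M_2$ across $T$. Lemma~\ref{exists} says exactly when it exists. A set in a matroid is \textit{line-closed} if it contains the line spanned by any two of its points, and the matroid is \textit{line-closed} if all such sets are flats. All chordal matroids and all supersolvable matroids are line-closed. Our third main result repairs the conjecture and extends it to this class.

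\begin{theorem}\label{decomp}
A matroid is line-closed if and only if it can be built from round line-closed matroids by connections across round flats. A matroid is binary and chordal if and only if it can be built in this way from round binary chordal matroids.
\end{theorem}

Line-closed matroids were studied by Halsey \cite{halsey} and by Falk \cite{falk}, who showed that they include every matroid with a quadratic Orlik--Solomon algebra. Mayhew and Probert \cite{mayhew} introduced supersolvable saturated matroids, gave chordal graphs and the members of $\Mq$ as examples, and arranged the maximal round flats of such a matroid in a tree. Theorem~\ref{main} determines what these flats are. Ziegler \cite{ziegler} proved that a supersolvable binary matroid with no Fano restriction is the cycle matroid of a chordal graph. He also studied the supersolvability of generalized parallel connections; see \cite{llm} for a correction and recent developments. Other classes of binary matroids defined by induced minors are treated in \cite{do3}. From \cite{do1}, we borrow the division into round and non-round cases, the study of a round matroid through its single-element contractions, and the green-red coloring described in the next section.

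\section{Preliminaries}

We use two immediate properties of roundness without comment. A contraction of a round matroid is round, and a round flat that is contained in the union of two flats is contained in one of them. Complete matroids are round, and their contractions are complete. Every flat of a projective geometry is modular. The round flats of $M(K_n)$ are the edge sets of cliques, and these are modular. The following facts can be found in \cite{brylawski}; see also \cite[Sections 6.9 and 11.4]{oxley}.

\begin{lemma}\label{modular}
Let $X$ be a flat of a matroid $M$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $X$ is modular if and only if $r(X\cup Z)=r(X)+r(Z)$ for every flat $Z$ disjoint from $X$. A hyperplane is modular if and only if it meets every line.
\item If $X$ is modular, then $X$ is modular in $M|Y$ for every flat $Y\supseteq X$, and $\cl(X\cup e)$ is modular in $M/e$ for every element $e$.
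\item If $X$ is modular, then every modular flat of $M|X$ is modular in $M$.
\item If $T$ is a modular flat of $M_1$, then $P_T(M_1,M_2)$ has $M_1$ and $M_2$ as restrictions and has $E(M_2)$ as a modular flat.
\end{enumerate}
\end{lemma}

By (i), if $H$ is a modular hyperplane of $M$ and $e\notin H$, then $M/e\cong M|H$.

We view a binary matroid $M$ as a spanning set of non-zero vectors in a vector space over $GF(2)$, and write $\spn{X}$ for the linear span of $X$. The elements of $M$ are \textit{green}, and the remaining non-zero vectors are \textit{red}.

The next two lemmas collect elementary properties of line-closed matroids. We claim no novelty for them (compare \cite{falk,halsey}), but we include the short proofs.

\begin{lemma}\label{local}
Every induced minor of a line-closed matroid is line-closed. Conversely, if every rank-$3$ induced minor of $M$ is line-closed, then so is $M$.
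\end{lemma}

\begin{proof}
Fix $e$ in $E(M)$. For a set $S$ of points of $M/e$, let $\widehat S$ be the union of $\{e\}$ and the corresponding lines of $M$. Then $S$ is a flat of $M/e$ if and only if $\widehat S$ is a flat of $M$. Moreover, $S$ is line-closed in $M/e$ if and only if
\begin{equation}\label{planes}
\cl(\{e,a,b\})\subseteq \widehat S \quad\text{for all } a,b\in\widehat S.
\end{equation}
As (\ref{planes}) implies that $\widehat S$ is line-closed, contraction preserves the property of being line-closed. Clearly, so does restriction to a flat.

For the converse, we use induction on the rank, noting that all matroids of rank at most two are line-closed. Let $X$ be a non-empty line-closed set in $M$, and take $e$ in $X$. Then $X=\widehat S$ for some $S$. For $a,b\in X$, the matroid $M|\cl(\{e,a,b\})$ is line-closed, and $X$ meets it in a spanning line-closed set. Thus (\ref{planes}) holds. By induction, $S$ is a flat of $M/e$, so $X$ is a flat of $M$.
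\end{proof}

\begin{lemma}\label{examples}
Supersolvable matroids and chordal matroids are line-closed. For a binary matroid $M$, the following are equivalent: $M$ is chordal; $M$ is line-closed; no circuit of $M$ with at least four elements is a flat.
\end{lemma}

\begin{proof}
Induced minors of supersolvable matroids are supersolvable \cite[Proposition 3.2]{stanley}. By Lemma~\ref{local}, for the supersolvable case it therefore suffices to consider a rank-$3$ matroid with a modular line $L$, and a spanning line-closed set $X$ in it. Take a basis $\{p,a,b\}\subseteq X$ with $p\notin L$. The lines joining $p$ to $a$ and $b$ meet $L$ in distinct points, so $L\subseteq X$. As every line through $p$ meets $L$, the set $X$ contains every point.

Next let $X$ be a line-closed set in a chordal matroid, and suppose $X$ is not a flat. Choose a smallest circuit $C$ with $|C-X|=1$. Then $|C|\geq 4$, so $C$ has a chord $f$, with partition $(C',C'')$ where $C'\subseteq X$, say. The circuits $C'\cup f$ and $C''\cup f$ are smaller than $C$. The first contradicts the choice of $C$ if $f\notin X$, and the second does so if $f\in X$.

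A circuit with at least four elements is not a line-closed matroid, so it is not a flat of one. Finally, if $C$ is a circuit of a binary matroid and $f\in\cl(C)-C$, then $f$ is the sum of a subset $C'$ of $C$ and is also the sum of $C-C'$. Hence $f$ is a chord of $C$.
\end{proof}

\section{Decomposing line-closed matroids}

In this section, we prove Theorem~\ref{decomp}. We begin with the existence of connections, which are instances of the proper amalgams of \cite[Section 11.4]{oxley}. Let $M_1$ and $M_2$ have rank functions $r_1$ and $r_2$, and let them agree on $T=E_1\cap E_2$, a flat of both. For $Y\subseteq E_1\cup E_2$, let
\[
\eta(Y)=r_1(Y\cap E_1)+r_2(Y\cap E_2)-r_2(Y\cap T).
\]

\begin{lemma}\label{exists}
The connection $M$ of $M_1$ and $M_2$ exists if and only if $\eta$ is strictly increasing on $\Lat(M_1,M_2)$. In that case, each $E_i$ is a flat of $M$ with $M|E_i=M_i$, and $r(X)=\eta(X)$ for every flat $X$. If $M_1$ and $M_2$ are both line-closed, or are both binary, then so is $M$.
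\end{lemma}

\begin{proof}
Write $\Lat$ for $\Lat(M_1,M_2)$, and suppose $M$ exists. The members of $\Lat$ contained in $E_i$ are exactly the flats of $M_i$, so $E_i$ is a flat and $M|E_i=M_i$. For $X\in\Lat$, the flats between $X\cap E_1$ and $X$ are the sets $(X\cap E_1)\cup Y$ where $Y$ is a flat of $M_2$ between $X\cap T$ and $X\cap E_2$. Comparing the lengths of these two intervals gives $r(X)=\eta(X)$. Thus $\eta$ is strictly increasing on $\Lat$.

Conversely, suppose $\eta$ is strictly increasing on $\Lat$. Adding an element of $E_1$ to a set $Y$ cannot increase $r_2(Y\cap E_2)-r_2(Y\cap T)$. Hence it increases $\eta(Y)$ by at most one, and does not increase $\eta(Y)$ if the element is spanned by $Y\cap E_1$ in $M_1$. The same holds for $E_2$. It follows that, for $X\in\Lat$ and $e\notin X$, the least member $X'$ of $\Lat$ containing $X\cup e$ has $\eta(X')\leq\eta(X)+1$. Thus $X'$ covers $X$ in $\Lat$. Since $\Lat$ contains $E_1\cup E_2$ and is closed under intersection, it satisfies the flat axioms.

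A line-closed set of $M$ meets each $E_i$ in a line-closed set of $M_i$. So $M$ is line-closed if $M_1$ and $M_2$ are. Now let $M_1$ and $M_2$ be binary. As binary representations are unique, we can represent these matroids in two subspaces that meet in $\spn{T}$, with the representations agreeing on $T$. This gives a binary matroid $N$ on $E_1\cup E_2$ whose flats all lie in $\Lat$. Then $N$ is a quotient of $M$ of the same rank, so $N=M$.
\end{proof}

\begin{lemma}\label{cover}
Let $M$ be line-closed, and let $A$ and $B$ be flats whose union is $E(M)$. Then $M$ is the connection of $M|A$ and $M|B$. In particular, for every flat $X$,
\begin{equation}\label{rank}
r(X)=r(X\cap A)+r(X\cap B)-r(X\cap A\cap B).
\end{equation}
\end{lemma}

\begin{proof}
A long line has two points in $A$ or two points in $B$, so it lies in $A$ or in $B$. Thus a set that meets each of $A$ and $B$ in a flat is line-closed, and hence is a flat. Conversely, every flat meets $A$ and $B$ in flats. Equation (\ref{rank}) follows from Lemma~\ref{exists}.
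\end{proof}

For binary chordal matroids and $X=E(M)$, equation (\ref{rank}) is \cite[Lemma 2.4]{do2}. The next result corresponds to Dirac's theorem that minimal separators in chordal graphs are cliques.

\begin{lemma}\label{separator}
Let $M$ be line-closed and not round. Among the pairs of proper flats whose union is $E(M)$, choose $(A,B)$ to minimize $r(A\cap B)$. Then $A\cap B$ is round.
\end{lemma}

\begin{proof}
Let $T=A\cap B$, and suppose $T$ is the union of two hyperplanes of $M|T$. Let $F$ be their intersection. By (\ref{rank}) applied in $M|T$, we have $r(F)=r(T)-2$, so $(M|T)/F\cong U_{2,2}$. Two proper flats that cover $M/F$ correspond to two proper flats that cover $M$, so the hypotheses pass to $M/F$. Hence we may assume that $T=\{u,v\}$.

We show that $M|A$ has a circuit containing $\{u,v\}$. If not, $A$ is the disjoint union of separators $A_u$ and $A_v$ of $M|A$ with $u\in A_u$ and $v\in A_v$. As $B$ is proper, $A\neq T$, so we may assume that $A_u\neq\{u\}$. The set $A_v\cup B$ meets $A$ in the flat $A_v\cup u$, so, by Lemma~\ref{cover}, it is a proper flat of $M$. The flats $A_u$ and $A_v\cup B$ cover $E(M)$ and meet in $\{u\}$, contrary to the choice of $(A,B)$.

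Let $C$ be such a circuit, and let $Z_A=\cl(C-T)$. Then $Z_A\subseteq A-T$ and $r(Z_A\cup T)=r(Z_A)+1$. Choose $Z_B\subseteq B-T$ in the same way. By Lemma~\ref{cover}, $Z_A\cup Z_B$ is a flat of rank $r(Z_A)+r(Z_B)$. But, by submodularity,
\[
r(Z_A\cup Z_B\cup T)\leq r(Z_A\cup T)+r(Z_B\cup T)-r(T)=r(Z_A)+r(Z_B).
\]
So this flat contains $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decomp}]
By Lemmas~\ref{cover} and~\ref{separator}, a non-round line-closed matroid is the connection of two of its proper flats across a round flat. These flats are line-closed, so induction gives the required construction. The converse is in Lemma~\ref{exists}. The binary statement follows in the same way, using Lemma~\ref{examples}.
\end{proof}

We shall need the following consequence.

\begin{corollary}\label{satclosed}
The class of saturated line-closed matroids is closed under induced minors.
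\end{corollary}

\begin{proof}
We first show that if $N$ is line-closed and not round, while $N/e$ is round, then $N$ has a round hyperplane avoiding $e$. Take flats $A$ and $B$ of $N$ as in Lemma~\ref{separator}. Since $N/e$ is round, we may assume that $A\cup e$ spans $N$. Then $A$ is a hyperplane and $e\in B-A$. Suppose $A$ is the union of two proper subflats $A_1$ and $A_2$. As $A\cap B$ is round, we may assume it lies in $A_1$. By Lemma~\ref{cover}, $A_1\cup B$ is a flat. Then $A_1\cup B$ and $\cl(A_2\cup e)$ are proper flats that contain $e$ and cover $E(N)$, contradicting the roundness of $N/e$. So $A$ is round.

Now let $M$ be saturated and line-closed, and let $R$ be a round flat of $M/e$, viewed as a flat of $M$ containing $e$. Either $M|R$ is round or the last paragraph applies to it. In each case, $R=\cl(R'\cup e)$ for a round flat $R'$ of $M$. By Lemma~\ref{modular}(ii), $R$ is modular in $M/e$. Thus $M/e$ is saturated. The same lemma shows that the flats of $M$ are saturated, and Lemma~\ref{local} completes the proof.
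\end{proof}

\section{Characterizing the class $\K$}

In this section, we prove Theorem~\ref{main} and Corollary~\ref{allq}. Observe that every basic matroid has a modular line, and that all of its long lines are modular. In particular, basic matroids are supersolvable. By Lemmas~\ref{local} and~\ref{examples}, every matroid satisfying Theorem~\ref{main}(iii) is therefore line-closed. We start with ranks three and four.

\begin{lemma}\label{rank3}
Let $N$ be a rank-$3$ matroid in which every long line is modular. Then $N$ is basic, or $N\cong U_{3,n}$ for some $n\geq 4$.
\end{lemma}

\begin{proof}
Suppose $N$ is not basic but has a long line $L$. As $N$ is not a projective plane, it has a two-point line $\{a,b\}$. Every long line contains exactly one of $a$ and $b$; say $a\in L$. Since $N$ is not basic, it has a point outside $L\cup b$. The line $L'$ joining this point to $b$ meets $L$, in $p$ say, so $L'$ is long and $p\neq a$. Again as $N$ is not basic, it has a point $d$ outside $L\cup L'$.

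Each line joining $d$ to a point of $L-p$ meets $L'$, so it is long and contains $a$ or $b$. Thus $L=\{p,a,a'\}$ for some $a'$, and $\{d,a',b\}$ is a triangle. Symmetrically, $L'=\{p,b,b'\}$, and $\{d,a,b'\}$ is a triangle. These two triangles determine $d$. Hence $N$ has six points and is $M(K_4)$, a contradiction.
\end{proof}

The complement of a $5$-circuit in $PG(3,2)$ consists of the ten sums of pairs from that circuit, and is $M(K_5)$. The complement of two disjoint lines $L$ and $L'$ consists of the nine sums $z+w$ with $z\in L$ and $w\in L'$, and is $M^*(K_{3,3})$.

\begin{lemma}\label{rank4}
Let $M$ be a round binary chordal matroid. If $r(M)\leq 3$, then there is at most one red point. If $r(M)=4$, then $M$ is $PG(3,2)$, $M(K_5)$, or a member of $\Ex$.
\end{lemma}

\begin{proof}
In rank at most two, no point is red. In rank three, the complement of any two points of $PG(2,2)$ is the union of two lines, so at most one point is red.

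Let $r(M)=4$, and let $R$ be the set of red points. The complement of a $4$-circuit in $PG(3,2)$ is the union of two planes, so $R$ contains no $4$-circuit. Suppose $R$ contains no line. If $R$ is independent, then $M$ is $PG(3,2)$ or some $Q_k$. Otherwise $R$ contains a $5$-circuit. As every other point is the sum of two members of this circuit, $R$ equals the circuit, and $M\cong M(K_5)$.

Now suppose $R$ contains a line $L=\{z_1,z_2,z_3\}$. Each of the three projective planes through $L$ has a red point outside $L$, since $U_{3,4}$ is not a flat of $M$. It has only one such point, for two of them with sum $z_1$, say, would form a red $4$-circuit with $z_2$ and $z_3$. The sum of the three points of $R-L$ lies in $L\cup\{0\}$, and it is zero because there is no red $4$-circuit. Thus $R$ is the union of two disjoint lines, and $M\cong M^*(K_{3,3})$.
\end{proof}

\begin{lemma}\label{five}
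Each member of $\Ex$ is chordal and has $M(K_4)$ as an induced minor. No member of $\Ex$ is both supersolvable and saturated.
\end{lemma}

\begin{proof}
For $Q_k$, there is no red line. For $M^*(K_{3,3})$, a plane containing one red line meets the other. So no member of $\Ex$ has a $4$-circuit as a flat. As none of them is a $5$-circuit, all are chordal.

Let $I$ be the set of red points for $Q_k$, and take $z$ in $I$. Since $I$ is independent, some projective plane meets $I$ in $\{z\}$. Its green points form a hyperplane $H$ of $Q_k$ isomorphic to $M(K_4)$. Four projective lines through $z$ lie outside this plane, and at most three of them meet $I-z$. Hence $Q_k$ has a line that misses the round flat $H$, so $Q_k$ is not saturated.

In $M^*(K_{3,3})$, each element is the sum of exactly one pair of red points, so each single-element contraction is $M(K_4)$. Every projective plane meets both red lines, so every hyperplane has at most five elements. Hence no hyperplane is modular and, as noted in \cite{cordovil}, $M^*(K_{3,3})$ is not supersolvable.
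\end{proof}

\begin{lemma}\label{round}
A round matroid $M$ that satisfies Theorem~\ref{main}(iii) is complete.
\end{lemma}

\begin{proof}
We use induction on $r=r(M)$. The result is clear if $r\leq 3$, so let $r\geq 4$. For each element $e$, the matroid $M/e$ is round and so is complete. Thus all of its rank-$2$ contractions have the same size, say $q+1$. Any two single-element contractions of $M$ have a common contraction of rank $r-2\geq 2$, so $q$ does not depend on $e$.

Suppose $q\geq 3$. Then each $M/e$ is a projective geometry whose lines have $q+1$ points. Hence, in each plane of $M$, every point is on at least four lines. As the plane is basic, it is a projective plane. Therefore $M$ is a projective geometry.

We may now assume that $q=2$. Then $M$ has no $U_{2,4}$-minor, so it is binary. Being line-closed, it is chordal. If $r=4$, the result follows from Lemma~\ref{rank4}, so let $r\geq 5$. Each $M/e$ is $PG(r-2,2)$ or $M(K_r)$. The common contractions now have rank at least three, so the same alternative holds for all $e$.

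Suppose each $M/e$ is $PG(r-2,2)$; we argue as in \cite[Lemma 3.2]{do1}. No green point is the sum of two red points. Thus any two red points span a red line, and this line together with any green point spans a plane whose green points form $U_{3,4}$. So at most one point is red. If exactly one is, then $M$ has $Q_1$ as a flat. Hence $M\cong PG(r-1,2)$.

Finally, suppose each $M/e$ is $M(K_r)$. Then every minor of $M$ of rank less than $r$ is graphic. In particular, $M$ has none of $F_7$, $F_7^*$, and $M^*(K_{3,3})$ as a minor. Suppose $M$ has an $M^*(K_5)$-minor. Then $M^*(K_5)$ is a restriction of a contraction $N$ of $M$, and $N$ is chordal. The four edges at a vertex $v$ of $K_5$ form a circuit of $N$. This circuit has a chord $f$, which is the sum of two of the four edges. As $M^*(K_5)$ has no triangles, $f$ is a new element. The binary extension of $M^*(K_5)$ by $f$ is $M^*(G)$, where $G$ is obtained from $K_5$ by splitting $v$ into two adjacent vertices of degree three. But $G$ has $K_{3,3}$ as a subgraph, so $M$ has an $M^*(K_{3,3})$-minor, a contradiction.

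Tutte \cite{tutte} proved that a binary matroid with none of $F_7$, $F_7^*$, $M^*(K_{3,3})$, and $M^*(K_5)$ as a minor is graphic. So $M$ is the cycle matroid of a connected simple graph. Two non-adjacent vertices would give two disjoint cocircuits, whose complements cover $E(M)$. Hence $M\cong M(K_{r+1})$.
\end{proof}

\begin{lemma}\label{completemod}
If $M$ satisfies Theorem~\ref{main}(iii), then every complete flat $T$ of $M$ is modular.
\end{lemma}

\begin{proof}
Take a counterexample with $r(M)$ minimum. By Lemma~\ref{modular}(i), there is a flat $Z$ disjoint from $T$ with $r(T\cup Z)<r(T)+r(Z)$. Take $z$ in $Z$, and let $T'=\cl(T\cup z)$. Suppose $T'\neq E(M)$. By minimality, $T$ is a modular hyperplane of $M|T'$. Thus $Z\cap T'=\{z\}$, and $(M|T')/z\cong M|T$. By minimality again, $T'$ is modular in $M/z$, so $r(T\cup Z)-1=r(T)+(r(Z)-1)$, a contradiction.

Hence $T$ is a hyperplane, and some line $L$ misses it. Take any $t$ in $T$, and let $\Pi=\cl(L\cup t)$. In $M/t$, the hyperplane $T$ is complete and so, by minimality, is modular. Therefore the plane $\Pi$ meets $T$ in a line of $M$. The lines $L$ and $\Pi\cap T$ of the basic matroid $M|\Pi$ are disjoint, so each has two points. Since $U_{3,4}$ is not basic, $\Pi$ has a point outside $L\cup T$. Thus $\Pi-T$ spans $\Pi$, and so spans $t$.

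It follows that $E(M)-T$ spans $M$. If $E(M)$ were the union of two proper flats, then one would contain the round hyperplane $T$ and so equal it, and the other would contain $E(M)-T$. Hence $M$ is round. By Lemma~\ref{round}, $M$ is complete, so its round flat $T$ is modular, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i). We prove (ii) by showing, by induction on the construction of $M$, that every round flat $R$ of $M$ belongs to a maximal chain of flats all of which are modular. This is clear when $M$ is complete. Let $M=P_T(M_1,M_2)$, where $M_1$ and $M_2$ have the property and $T$ is a complete flat of both. We may assume that $R\subseteq E_1$. There are modular flats $T=F_0\subset F_1\subset\dots\subset F_k=E_2$ of $M_2$ with consecutive ranks. For each $i$, the set $E_1\cup F_i$ is a flat of $M$ of rank $r(M_1)+i$, and a comparison of flats shows that $M=P_{F_i}(M_2,M|(E_1\cup F_i))$. By Lemma~\ref{modular}(iv), $E_1\cup F_i$ is modular in $M$. By Lemma~\ref{modular}(iii), these flats, together with a suitable chain through $R$ in $M_1$, form the required chain.

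Assume (ii). By Lemma~\ref{examples}, Corollary~\ref{satclosed}, and \cite[Proposition 3.2]{stanley}, every induced minor $N$ of $M$ is supersolvable and saturated. By Lemma~\ref{five}, $N\notin\Ex$. Suppose $r(N)=3$. The long lines of $N$ are round and hence modular. As $U_{3,n}$ has no modular line when $n\geq 4$, Lemma~\ref{rank3} shows that $N$ is basic. Thus (iii) holds.

Assume (iii). We prove (i) by induction on $r(M)$. If $M$ is round, then it is complete by Lemma~\ref{round}. Otherwise, as $M$ is line-closed, Lemmas~\ref{cover} and~\ref{separator} show that $M$ is the connection of $M|A$ and $M|B$ across a round flat $T$, where $A$ and $B$ are proper flats. By induction, $M|A$ and $M|B$ are in $\K$. By Lemmas~\ref{round} and~\ref{completemod}, $T$ is complete and modular. Thus $M=P_T(M|A,M|B)$, and $M\in\K$.

It remains to check that the listed matroids are minimal. By (iii), all matroids of rank at most two and all basic matroids are in $\K$. The members of $\Ex$ are binary and chordal, so their rank-$3$ induced minors are binary and line-closed. These induced minors are basic because $U_{3,4}$ is the only non-basic binary matroid of rank three.
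\end{proof}

\begin{proof}[Proof of Corollary \ref{allq}]
Each listed matroid either is not $GF(q)$-representable or appears in Theorem~\ref{old}, so it is not in $\Mq$. Its proper induced minors are among $U_{0,0}$, $U_{1,1}$, $U_{2,2}$, and $U_{2,q+1}$, all of which are in $\Mq$.

Now suppose $M$ has no listed matroid as an induced minor. Then $M(K_4)$ is not an induced minor of $M$, since $U_{2,3}$ is listed when $q>2$. By Lemma~\ref{five}, no member of $\Ex$ is an induced minor of $M$. Let $N$ be a rank-$3$ induced minor of $M$. Each long line of $N$ has $q+1$ points, and each point of $N$ is on either $2$ or $q+1$ lines. So, if $L$ is a long line and $p\notin L$, then every line through $p$ meets $L$. Thus $L$ is modular. If $N\cong U_{3,n}$ with $n\geq 4$, then $n-1=q+1$, which is excluded. By Lemma~\ref{rank3}, $N$ is basic.

By Theorem~\ref{main}, $M\in\K$. The complete matroids from which $M$ is built, and those across which the gluing is done, are flats of $M$. None of them is $M(K_n)$ with $n\geq 4$, so all are projective geometries. Their lines have $q+1$ points and their planes are isomorphic to $PG(2,q)$. Hence they are projective geometries over $GF(q)$, and $M\in\Mq$.
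\end{proof}

\section{The conjecture of Douthitt and Oxley}

In this section, we prove Theorem~\ref{seven}, beginning with the counterexamples. Let $U$ be a vector space over $GF(2)$ of dimension $k\geq 3$, and form a space $V$ of dimension $k+4$ by adjoining new basis vectors $z_1,z_2,x$, and $y$. Put $z_3=z_1+z_2$. Fix a non-zero vector $p$ in $U$, and let
\[
D=\{p+z_1\}\cup\{u+z_2: u\in U-\{0,p\}\}.
\]
Each non-zero vector of $U$ is the $U$-component of exactly one member of $D$. If the $U$-components of $d,d',d''\in D$ form a projective line, then
\begin{equation}\label{sums}
d+d'+d''=\begin{cases} z_1 & \text{if that line contains } p,\\ z_2&\text{otherwise.}\end{cases}
\end{equation}
Both cases occur because $k\geq 3$. Define $D_i=z_i+D$ for $i\in\{1,2,3\}$, and
\[
X=x+(D\cup\{z_2,z_3\}),\qquad Y=y+(D\cup\{z_1,z_3\}).
\]
Let $N_k$ be the binary matroid with ground set
\[
E=D_1\cup D_2\cup D_3\cup X\cup Y.
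\]
The green vectors whose $U$-component is zero form the independent flat
\[
Z=\{x+z_2,\ x+z_3,\ y+z_1,\ y+z_3\},
\]
and the four members of $Z$ sum to $z_3$. For each $i$, the set $D_i\cup Z$ spans $V$. Thus $N_k$ has rank $k+4$ and has $5\cdot 2^k-1$ elements.

Call two elements of $E$ \textit{adjacent} if they lie in a common triangle, that is, if their sum is green. By (\ref{sums}), the sum of two distinct members of $D$ is in $D_1\cup D_2$. Hence we have the following.
\begin{enumerate}[label=(\alph*)]
\item Every two elements of the same set $D_i$ are adjacent.
\item Every two elements of $X$ are adjacent unless both are in $Z$, and the same is true of $Y$.
\item An element $x+z_i$ or $y+z_i$ of $Z$ is adjacent to every element of $D_i$.
\end{enumerate}

\begin{lemma}\label{ischordal}
The matroid $N_k$ is chordal and is not round.
\end{lemma}

\begin{proof}
The proper flats $E-X$ and $E-Y$ cover $E$, so $N_k$ is not round. Suppose some circuit $C$ with $|C|\geq 4$ is a flat. Then no two elements of $C$ are adjacent. By (a), $|C\cap D_i|\leq 1$ for each $i$. As the members of $C$ sum to zero, $|C\cap X|$ and $|C\cap Y|$ are even. By (b) and (c), if $C$ meets $X$, then $C\cap X=Z\cap X$ and $C$ avoids $D_2\cup D_3$. Likewise, if $C$ meets $Y$, then $C\cap Y=Z\cap Y$ and $C$ avoids $D_1\cup D_3$. So, if $C$ meets at most one of $X$ and $Y$, then $|C|\leq 3$; and if $C$ meets both, then $C$ is the independent set $Z$. Each case is a contradiction, so $N_k$ is chordal by Lemma~\ref{examples}.
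\end{proof}

In the next result, $T$ is not required to be a flat of $M_2$.

\begin{lemma}\label{nogpc}
If $N_k=P_T(M_1,M_2)$, where $T$ is a modular flat of $M_1$, then $M_1=N_k$ or $M_2=N_k$.
\end{lemma}

\begin{proof}
Suppose there is an element $e$ in $E-E_1$. By Lemma~\ref{modular}(iv), $E_2$ is a modular flat of $N_k$, and it contains $e$. If a triangle $\{e,a,b\}$ is not contained in $E_2$, then $\{a,b\}$ avoids $E_2$ and is a flat of $M_1$. This makes $\{a,b\}$ a flat of $N_k$, which it is not. Thus $E_2$ contains every element adjacent to $e$.

It follows that $E_2$ contains some $D_i$. Indeed, if $e\in D_1\cup D_2\cup D_3\cup Z$, this holds by (a) or (c). Otherwise, by (b), $E_2$ contains $X$ or $Y$, and each of these spans $D_3$.

By (\ref{sums}), $\spn{D_i}$ contains both $z_1+z_i$ and $z_2+z_i$, so it contains $z_3$. Since $E_2$ is modular and $Z$ is a flat,
\[
z_3\in\spn{E_2}\cap\spn{Z}=\spn{E_2\cap Z}.
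\]
As $z_3$ is the sum of all four members of the independent set $Z$, we deduce that $Z\subseteq E_2$. Then the flat $E_2$ contains the spanning set $D_i\cup Z$, so $M_2=N_k$.
\end{proof}

We now show that nothing of this kind happens in smaller ranks.

\begin{lemma}\label{six}
Let $M$ be a binary chordal matroid of rank at most six. Let $A$ and $B$ be proper flats whose union is $E(M)$ and whose intersection $T$ is round. Then $T$ is modular in $M|A$ or in $M|B$.
\end{lemma}

\begin{proof}
Assume the contrary, and let $W=\spn{T}$. Say that a red point $z$ of $W$ is \textit{visible from $A$} if $\spn{S}\cap W=\{0,z\}$ for some flat $S\subseteq A-T$, and define visibility from $B$ similarly. By Lemma~\ref{modular}(i), there is a flat $S\subseteq A-T$ with $\spn{S}\cap W\neq\{0\}$. For a minimal such flat, the intersection has dimension one, and its non-zero vector is red because $S$ and $T$ are disjoint flats. So some point is visible from $A$ and, likewise, some point is visible from $B$. We show next that
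\begin{equation}\label{visible}
\text{if $s$ is visible from $A$ and $t$ is visible from $B$, then $s+t$ is red.}
\end{equation}

If $S_1\subseteq A$ and $S_2\subseteq B$ are flats that meet $T$ in the same set $F$, then, by Lemma~\ref{cover}, $S_1\cup S_2$ is a flat of rank $r(S_1)+r(S_2)-r(F)$. Hence $\spn{S_1}\cap\spn{S_2}=\spn{F}$. Apply this to flats $S_1$ and $S_2$ that witness the visibility of $s$ and $t$. Here $F=\emptyset$, so $s\neq t$. Suppose $g=s+t$ is green. The span of each of the flats $\cl(S_1\cup g)$ and $\cl(S_2\cup g)$ meets $W$ in $\{0,s,t,g\}$. So both flats meet $T$ in $\{g\}$, while both spans contain $s$. This contradiction proves (\ref{visible}).

By (\ref{visible}), $W$ contains a red line. By (\ref{rank}), $r(A)+r(B)-r(T)\leq 6$, so $r(T)\leq 4$. Lemma~\ref{rank4} now implies that $M|T\cong M^*(K_{3,3})$. Thus $r(T)=4$ and $r(A)=5$, and the red points of $W$ form two disjoint lines $L$ and $L'$.

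The hyperplane $T$ of $M|A$ is not modular, so there are elements $a$ and $a'$ of $A-T$ whose sum $z$ is a red point of $W$. Then $z$ is visible from $A$. We may assume that $L=\{z,z',z''\}$. For each $w$ in $L'$, the set $\{a,a',w+z',w+z''\}$ is a circuit of $M$. It has a chord and $a+a'$ is red, so $a+w+z'$ or $a+w+z''$ is green. As $|L'|=3$, we may assume that $a+w_1+z'$ and $a+w_2+z'$ are green for distinct $w_1$ and $w_2$ in $L'$. These two elements form a line of $M$ in $A-T$, which shows that the point $w_1+w_2$ of $L'$ is visible from $A$.

Hence each of $L$ and $L'$ contains a point visible from $A$, and one of them contains a point visible from $B$. But the sum of a point of $L$ and a point of $L'$ is green. This contradicts (\ref{visible}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{seven}]
By Lemmas~\ref{cover}, \ref{separator}, and~\ref{six}, a non-round binary chordal matroid of rank at most six is a generalized parallel connection of two of its proper flats. These are binary and chordal, so the first assertion follows by induction on the rank.

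For $r\geq 7$, the binary matroid $N_{r-4}$ has rank $r$ and has $5\cdot 2^{r-4}-1$ elements. By Lemma~\ref{ischordal}, it is chordal but not round. By Lemma~\ref{nogpc}, it is not a generalized parallel connection of two smaller matroids. It is therefore a counterexample to Conjecture~\ref{conj}.
\end{proof}

\end{document}
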